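\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Al}{(\mathcal{A}_\infty^{l})}
\newcommand{\Ar}{(\mathcal{A}_\infty^{r})}
\newcommand{\Ac}{(\mathcal{A}_\infty^{c})}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{One or infinitely many periodic solutions\\ for the Lorentz force equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

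\begin{abstract}
We count the periodic motions of a relativistic charged particle in a time-periodic electromagnetic field on $\RR^3$. If the field is confining, there are always infinitely many. If it decays or is repelling at infinity, there are infinitely many as soon as the Poincar\'e action has a linking. This happens when there are two nondegenerate periodic solutions, and under the interactions around the origin which were known to give two periodic solutions. More precisely, unless the solutions with the period of the field are already infinite in number, there are at least $\kappa p$ subharmonics of every large prime order $p$. For Lipschitz fields they have distinct actions, and in this form the linear rate is optimal. The result applies to the retarded field of any smooth, compactly supported, time-periodic source with attractive total charge. The proof combines a $\mathbb Z/p$-index with a contraction of the sublevel sets of the action whose cost is independent of the period.
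\end{abstract}

\section{Introduction}

\subsection{The Lorentz force equation and its iterated Poincar\'e actions}

Ginzburg \& G\"urel open their survey \cite{GG} with the observation
\begin{quote}\it ``Hamiltonian systems tend to have infinitely many periodic orbits.''\end{quote}
Later, discussing a conjecture of Hofer \& Zehnder \cite{HZ}, they write:
\begin{quote}\it ``\dots it appears that the presence of a fixed point that is unnecessary from a homological or geometrical perspective is already sufficient to force the existence of infinitely many periodic orbits.''\end{quote}
We prove that a relativistic charged particle obeys this principle, in a quantitative form.

Throughout the paper $V:\RR\times\RR^3\to\RR$ and $W:\RR\times\RR^3\to\RR^3$ are of class $C^1$ and $T$-periodic in time. They generate the fields $E=-\nabla_xV-\partial_tW$ and $B=\operatorname{curl}_xW$. The Lorentz force equation (LFE) is
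$$
\left(\frac{u'}{\sqrt{1-|u'|^2}}\right)'=f_u,\qquad f_u(t):=E(t,u(t))+u'(t)\times B(t,u(t)),
$$
and its solutions are $C^2$-functions with $|u'|<1$. A solution is called \emph{periodic} if it is $kT$-periodic for some integer $k\ge1$. The least such $k$ is its \emph{order}, and solutions of order $k>1$ are \emph{subharmonics}. When we count solutions, we identify $u$ with $u(\cdot+T)$. If $V,W\in C^2$, a $kT$-periodic solution is \emph{nondegenerate} if the linearized equation has no nonzero $kT$-periodic solution.

Let $X_k$ be the convex set of all $kT$-periodic, $1$-Lipschitz maps $u:\RR\to\RR^3$, \emph{endowed with the uniform distance}. We write $\bar u$ for the mean value of $u$ and put $\ell(v)=1-\sqrt{1-|v|^2}$. The Poincar\'e action on $X_k$ is $\F_k=\psi_k+\phi_k$, where
$$
\psi_k(u)=\int_0^{kT}\ell(u')\,dt,\qquad \phi_k(u)=\int_0^{kT}\big[W(t,u)\cdot u'-V(t,u)\big]dt .
$$
We set $X_k^c=\{u\in X_k:\F_k(u)\le c\}$. Note that $X_1\subset X_k$ and $\F_k=k\F_1$ on $X_1$. A loop $u\in X_k$ is a \emph{critical point} of $\F_k$ if
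\begin{equation}\label{crit}
\psi_k(v)-\psi_k(u)+\int_0^{kT}f_u\cdot(v-u)\,dt\ge0\qquad\text{for all }v\in X_k .
\end{equation}
The integral equals $\langle\phi_k'(u),v-u\rangle$, so this is the notion of Szulkin \cite{Szu}. We use the following result of Arcoya, Bereanu \& Torres \cite[Theorem 6]{ABT} (see also \cite[Theorem 1.1]{BC}).

\begin{theorem}\label{ABT}
The critical points of $\F_k$ are exactly the $kT$-periodic solutions of the LFE.
\end{theorem}

\subsection{Related results: multiplicity of periodic solutions}

In \cite{ABT} a $T$-periodic solution is found, as a minimizer or as a saddle point, when $V$ dominates $W$ at infinity. Lusternik--Schnirelmann and $S^1$-index theories are developed in \cite{ABT2,BP}. For fields decaying at infinity, Garz\'on \& L\'opez-Mart\'inez \cite{GL1,GL2} obtain one nonconstant solution, and two in the presence of a local linking. Our starting point is the double interaction principle of Bereanu \& Costea \cite{BC}. It gives two $T$-periodic solutions from an interaction at infinity, which forces $|\F_1(u)|\to\infty$ as $|\bar u|\to\infty$, and an interaction around the origin. In each of their results the latter implies one of the following conditions, for which we keep their labels.
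\begin{description}
\item[$(\mathcal A_0^2)$] There are $R>1+\frac T2$ and $|\xi_0|>R$ with
$$T\max\big\{(V+|W|)(t,x):\ t\in\RR,\ R-1-\tfrac T2\le|x|\le R\big\}<\min_{\xi\in\{0,\xi_0\}}\int_0^TV(t,\xi)\,dt .$$
\item[$(\mathcal A_0^3)$] There is $r>\frac T4$ with
$$T\max\big\{(V+|W|)(t,x):\ t\in\RR,\ |x|\le\tfrac T4\big\}<\min_{|\xi|=r}\int_0^TV(t,\xi)\,dt .$$
\end{description}
These works concern one fixed period. Infinitely many periodic solutions are known for attractive singularities \cite{BDP} and in special configurations, such as the field of a wire \cite{XXZ}. We know of no general result on subharmonics of the LFE.

For other Hamiltonian systems the study of subharmonics goes back to Rabinowitz \cite{Rab}, and $\mathbb Z/p$-indices were used for this purpose in \cite{MT,Tar}. The Conley conjecture, which predicts infinitely many periodic orbits without any condition, holds for superlinear Lagrangians on closed manifolds \cite{Long,Lu,Maz}. The Hofer--Zehnder conjecture was proved by Shelukhin \cite{She} for a class of closed symplectic manifolds, and versions of it were proved by G\"urel \cite{Gur} for systems that are linear and hyperbolic at infinity. None of these theorems covers the LFE on $\RR^3$. Beyond one degree of freedom, results of this type typically give one new orbit for each large prime, hence about $n/\log n$ orbits of order at most $n$ (see \cite[Section 2.2]{GG}).

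\subsection{Main result: linearly many subharmonics of each large prime order}

We consider three behaviours at infinity.
\begin{description}
\item[$\Al$] \emph{Localized fields:} $V$, $W$, $E$ and $B$ tend to $0$ as $|x|\to\infty$, uniformly in $t$.
\item[$\Ar$] \emph{Repelling fields:} there is $R_0>0$ such that $x\cdot E(t,x)>|x\times B(t,x)|$ whenever $|x|\ge R_0$.
\item[$\Ac$] \emph{Confining fields:} for every $k\ge1$, $\F_k(u)\to-\infty$ as $u\in X_k$, $|\bar u|\to\infty$.
\end{description}
The conclusion we aim at is the following.
\begin{description}
\item[$(SH)$] There is $\kappa>0$ such that, for every sufficiently large prime $p$, the LFE has at least $\kappa p$ subharmonics of order $p$. If $E$ and $B$ are locally Lipschitz, these can be chosen with pairwise distinct actions.
\end{description}
By the prime number theorem, $(SH)$ gives at least a constant times $n^2/\log n$ solutions of order at most $n$. We also use a mild condition on the $T$-periodic solutions.
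\begin{description}
\item[$(N)$] The set of critical values of $\F_1$ is nowhere dense.
\end{description}
If $(N)$ fails, there are infinitely many $T$-periodic solutions. For localized or repelling fields, $(N)$ is automatic when $V,W\in C^7$ (Lemma \ref{Sard}).

\begin{theorem}\label{Main}
Assume $\Al$ or $\Ar$, and $(N)$. Then each of the following conditions implies $(SH)$.
\begin{description}
\item[$(a)$] There are $a<b$, $n\ge0$ and continuous maps $\mathsf s:S^n\to X_1^a$, $\mathsf r:X_1^b\to S^n$ such that $\mathsf r\circ\mathsf s$ is homotopic to the identity.
\item[$(b)$] $\F_1$ has a strict local minimizer which is not its unique global minimizer.
\item[$(c)$] $V,W\in C^2$ and there is a nondegenerate $T$-periodic solution which is not the unique global minimizer of $\F_1$. This holds, in particular, if there are two nondegenerate $T$-periodic solutions.
\end{description}
\end{theorem}

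\begin{theorem}\label{Conf}
Assume $\Ac$. If the critical values of $\F_1$ are bounded from below, for instance if there are finitely many $T$-periodic solutions, then $(SH)$ holds.
\end{theorem}

Three consequences follow. The first one explains the title.

\begin{corollary}\label{OneInf}
In a confining field the LFE has infinitely many periodic solutions. In a localized or repelling field with $V,W\in C^2$, either it has infinitely many periodic solutions, or there is a $T$-periodic solution $u_*$ which is the unique minimizer of every $\F_k$, and all the other periodic solutions are degenerate. Hence, if all periodic solutions are nondegenerate, there is exactly one or there are infinitely many.
\end{corollary}

\begin{corollary}\label{Double}
\begin{description}
\item[$(i)$] Assume $\Al$ or $\Ar$, together with $(\mathcal A_0^2)$ or $(\mathcal A_0^3)$. Then the LFE has infinitely many periodic solutions, and $(N)$ implies $(SH)$.
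\item[$(ii)$] Assume that $V-|W|\to+\infty$ as $|x|\to\infty$, uniformly in $t$, or that $\nabla_xV$ and $W$ are bounded and $\int_0^TV(t,x)\,dt\to+\infty$ as $|x|\to\infty$. Then the LFE has infinitely many $T$-periodic solutions or $(SH)$ holds.
\end{description}
\end{corollary}

Part $(ii)$ contains the condition $(VW^2_\infty)$ and the Ahmad--Lazer--Paul condition with positive sign of \cite{BC}. It needs no interaction around the origin.

\begin{corollary}\label{Source}
Let the charge density $\varrho$ and the current density $J$ be smooth, $T$-periodic in time and compactly supported in space, and let
$$
V(t,x)=\int_{\RR^3}\frac{\varrho(t-|x-y|,y)}{|x-y|}\,dy,\qquad W(t,x)=\int_{\RR^3}\frac{J(t-|x-y|,y)}{|x-y|}\,dy
$$
be their retarded potentials. If the total charge attracts the particle, that is, if $\int_0^T\!\int_{\RR^3}\varrho<0$, then $(SH)$ holds.
\end{corollary}

No smallness or symmetry of the source is assumed. Section \ref{SecEx} shows that the number of distinct actions in $(SH)$ need not grow faster than linearly, and that the finite alternative of Corollary \ref{OneInf} does occur.

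\begin{remark}
Our hypotheses do not contain all those of \cite{BC}. When $\F_1\to+\infty$ at infinity we need $\Ar$, and in the confining case we need information on all the periods $kT$. We do not know whether Theorem \ref{Main} holds for every field whose actions $\F_k$ are coercive.
\end{remark}

\subsection{Strategy of the proof}

Theorem \ref{Main} is derived from the following result, in which $\widetilde H^*$ denotes reduced Alexander--Spanier cohomology.

\begin{theorem}[Linking theorem for subharmonics]\label{Link}
Assume $\Al$ or $\Ar$. Let $a<b$ be such that $X_1^a\ne\varnothing$ and some open subinterval of $[a,b]$ contains no critical value of $\F_1$. Then there are $\kappa>0$ and $p_0$ with the following property. If $p\ge p_0$ is prime and the restriction
\begin{equation}\label{restr}
\widetilde H^*(X_1^b;\Fp)\to\widetilde H^*(X_1^a;\Fp)
\end{equation}
is nonzero, then the LFE has at least $\kappa p$ subharmonics of order $p$ with action in $[pa,pb]$. If $E$ and $B$ are locally Lipschitz, they can be chosen with pairwise distinct actions.
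\end{theorem}

The group $\mathbb Z/p$ acts on $X_p$ by time shifts, with fixed set $X_1$. We attach an integer to each sublevel set of $\F_p$. It measures how far a class that survives in \eqref{restr} is from extending equivariantly to that set. As the level rises, this integer can change only at critical values, and by at most $4$ at a level that contains only subharmonics. On the other hand, for loops in a fixed ball, every sublevel set becomes contractible once the level is raised by a constant $C$ \emph{independent of $p$}. This forces the integer to increase in every window of length $2C$. Since the linking persists over a window of length $p(b-a)$, we find a number of critical values proportional to $p$. No Morse index or iteration formula is used, which is why $C^1$ potentials and degenerate solutions are allowed.

The contraction is a variant of Bangert's homotopy \cite{Ban,BK}, estimated by the exchange argument familiar from Aubry--Mather theory. The integer is a relative cohomological index in the spirit of \cite{FR,FHR}. The idea of playing the fixed point theory of $\mathbb Z/p$ against a bound that is uniform under iteration comes from \cite{She}.

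Sections \ref{SecProp}--\ref{SecEx} contain the uniform estimates, the deduction of Theorem \ref{Main} and of the corollaries, and the examples. Theorems \ref{Conf} and \ref{Link} are proved in Sections \ref{SecDef} and \ref{SecLink}.

\section{Uniform properties of the iterated Poincar\'e actions}\label{SecProp}

We put $K_{k,R}=\{u\in X_k:\|u\|_\infty\le R\}$ and $K_{k,R}^c=K_{k,R}\cap X_k^c$. The first lemma collects known facts (compare \cite{ABT,BC}).

\begin{lemma}\label{Basic}
\begin{description}
\item[$(P_1)$] If $u\in X_k$, then $|u(t)-u(s)|\le kT/2$ and $\|u-\bar u\|_\infty\le kT/4$. Closed bounded subsets of $X_k$ are compact.
\item[$(P_2)$] $\psi_k$ is convex and lower semicontinuous, $0\le\psi_k\le kT$, and $\phi_k$ is continuous. If $u_n\to u$ in $X_k$ and $h_n\to h$ uniformly, then $\int_0^{kT}f_{u_n}\cdot h_n\to\int_0^{kT}f_u\cdot h$.
\item[$(P_3)$] For $u,v\in X_k$,
$$\phi_k(v)-\phi_k(u)=\int_0^1\!\!\int_0^{kT}f_{u+s(v-u)}\cdot(v-u)\,dt\,ds .$$
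\end{description}
In particular, local minimizers of $\F_k$ are critical points.
\end{lemma}

\begin{proof}
The difference $|u(t)-u(s)|$ is at most the distance from $t$ to $s$ in $\RR/kT\mathbb Z$, whose maximum is $kT/2$ and whose mean in $s$ is $kT/4$. With the Ascoli--Arzel\`a theorem this gives $(P_1)$. If $u_n\to u$ in $X_k$, then $u_n'\to u'$ weakly$^*$ in $L^\infty$. Since $\ell$ is convex and the other integrands are affine in $u'$, $(P_2)$ follows. For $(P_3)$, differentiate $\phi_k$ along the segment and integrate the term $W\cdot(v-u)'$ by parts. For the last assertion, compare $u$ with $u+s(v-u)$, use convexity, divide by $s$ and let $s\to0$.
\end{proof}

The next lemma is the key estimate.

\begin{lemma}[Contraction at bounded cost]\label{Sweep}
For $R>0$ let
$$M=1+\max_{t\in\RR,\,|x|\le R}(|V|+|W|),\qquad C_R=16RM .$$
If $kT\ge4R$ and $K^c_{k,R}\ne\varnothing$, then the inclusion $K_{k,R}^c\subset K_{k,R}^{c+C_R}$ is homotopic to a constant map.
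\end{lemma}

\begin{proof}
Put $L=2R$. Along loops of $K_{k,R}$ the integrand of $\F_k$ has absolute value at most $M$. For $u,v\in K_{k,R}$ and $s\in[L,kT-L]$, let $S_s(u,v)$ be the continuous $kT$-periodic loop which
\begin{itemize}
\item equals $v$ on $[L,s]$ and equals $u$ on $[s+L,kT]$;
\item is affine on $[0,L]$ and on $[s,s+L]$.
\end{itemize}
The affine pieces join two points of the ball of radius $R$ in time $2R$. Hence $S_s(u,v)\in K_{k,R}$, and it depends continuously on $(s,u,v)$. At each time outside the two transition intervals, the loops $S_s(u,v)$ and $S_s(v,u)$ coincide with $u$ and $v$ in some order. Therefore
\begin{equation}\label{exchange}
\F_k(S_s(u,v))+\F_k(S_s(v,u))\le\F_k(u)+\F_k(v)+8LM .
\end{equation}
Let $m$ minimize $\F_k$ on the compact set $K_{k,R}$. Since $\F_k(S_s(m,u))\ge\F_k(m)$, \eqref{exchange} gives
$$\F_k(S_s(u,m))\le\F_k(u)+C_R .$$

We now deform $u$ in three stages. First we move it linearly to $S_L(u,m)$. Only the interval $[0,2L]$ is affected, so the action stays below $\F_k(u)+4LM$. Then we let $s$ run from $L$ to $kT-L$ in $S_s(u,m)$. Finally we move $S_{kT-L}(u,m)$ linearly to $m$. These last loops agree with $m$ outside $[-L,L]$ modulo $kT$, so their action is at most $\F_k(m)+4LM\le\F_k(u)+4LM$.
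\end{proof}

The conditions $\Al$ and $\Ar$ allow us to push loops into a fixed ball. Let $\pi_R$ be the nearest point projection of $\RR^3$ onto $\{|x|\le R\}$, and put
$$
\Pi^R_su=u+s(\pi_R\circ u-u),\qquad s\in[0,1].
$$
This is a homotopy of $X_k$ which commutes with time shifts. It starts at the identity and ends in $K_{k,R}$.

\begin{lemma}\label{Proj}
\begin{description}
\item[$(i)$] Under $\Al$, for each $\varepsilon>0$ there is $R$ such that $\F_k(\Pi^R_su)\le\F_k(u)+\varepsilon k$ for all $k$, $s$ and $u\in X_k$.
\item[$(ii)$] Under $\Ar$, $\F_k(\Pi^{R_0}_su)\le\F_k(u)$ for all $k$, $s$ and $u\in X_k$, and all critical points of $\F_k$ lie in $K_{k,R_0}$.
\end{description}
\end{lemma}

\begin{proof}
The map $x\mapsto x+s(\pi_Rx-x)$ is $1$-Lipschitz, so $\psi_k(\Pi^R_su)\le\psi_k(u)$. On the set where $|u|\le R$, the two loops agree, and so do their derivatives almost everywhere. Elsewhere they lie on the same ray, in $\{|x|\ge R\}$. Thus
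$$|\phi_k(\Pi_s^Ru)-\phi_k(u)|\le2kT\sup_{|x|\ge R}(|V|+|W|),$$
which proves $(i)$.

Under $\Ar$ we have $x\cdot(E+v\times B)\ge x\cdot E-|x\times B|>0$ for $|x|\ge R_0$ and $|v|\le1$. Where $|u|>R_0$, the vector $\pi_{R_0}u-u$ is a negative multiple of $\Pi_s^{R_0}u$. Hence $(P_3)$ shows that $\phi_k$ does not increase along the homotopy. For the same reason, if $\|u\|_\infty>R_0$ then $v=\pi_{R_0}\circ u$ violates \eqref{crit}.
\end{proof}

\section{Proof of the main results}

In this section we take Theorems \ref{Conf} and \ref{Link} for granted.

\subsection{Linkings of the $T$-periodic action}

\begin{lemma}\label{Geom}
Each of the following conditions implies condition $(a)$ of Theorem \ref{Main}.
\begin{description}
\item[$(i)$] There are $\xi\in\RR^3$ and $r>0$ with $\displaystyle\max_{x\in\RR^3,\,|x-\xi|=r}\F_1(x)<\min_{\bar u=\xi}\F_1(u)$.
\item[$(ii)$] There are $u_0,u_1\in X_1$ and $0<r<\|u_1-u_0\|_\infty$ with
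$\displaystyle\max\{\F_1(u_0),\F_1(u_1)\}<\min_{\|u-u_0\|_\infty=r}\F_1(u)$.
\end{description}
\end{lemma}

\begin{proof}
The minima exist by $(P_1)$ and $(P_2)$. Choose $a<b$ strictly between the two sides of the inequality. In case $(i)$ take $n=2$, $\mathsf s(x)=\xi+rx$ and $\mathsf r(u)=(\bar u-\xi)/|\bar u-\xi|$. In case $(ii)$ take $n=0$, $\mathsf s(-1)=u_0$, $\mathsf s(1)=u_1$, and let $\mathsf r(u)$ be the sign of $\|u-u_0\|_\infty-r$.
\end{proof}

Next we describe the action near a nondegenerate solution. Some care is needed, because a uniform neighbourhood contains loops that reach the speed of light.

\begin{lemma}\label{Local}
Let $V,W\in C^2$, let $u_0$ be a nondegenerate $T$-periodic solution and let $c=\F_1(u_0)$. There are $r>0$ and a finite-dimensional space $H^-$ of $T$-periodic $C^1$-functions, with $L^2$-orthogonal projection $\Pi$, such that:
\begin{description}
\item[$(i)$] if $h\in H^-$ and $0<\|h\|_\infty\le r$, then $u_0+h\in X_1$ and $\F_1(u_0+h)<c$;
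\item[$(ii)$] if $u\in X_1$, $\Pi(u-u_0)=0$ and $0<\|u-u_0\|_\infty\le r$, then $\F_1(u)>c$.
\end{description}
\end{lemma}

\begin{proof}
Let $H$ be the Sobolev space of $T$-periodic $H^1$-functions. The functional $\phi_1$ is $C^2$ on $H$. Its Hessian $q$ at $u_0$ is weakly continuous, since each of its terms contains an undifferentiated factor. Put $A(t)=\ell''(u_0'(t))\ge I$ and
$$Q(h)=\int_0^TAh'\cdot h'\,dt+q(h).$$
By assumption $Q$ is nondegenerate. Let $H^-$ be spanned by its eigenfunctions, relative to the $L^2$ product, with negative eigenvalue. These are finitely many $C^1$-functions, and $Q$ is positive on $H^+\setminus\{0\}$, where $H^+=H\cap\ker\Pi$. Since $\|u_0'\|_\infty<1$, Taylor's formula on $H^-$ gives $(i)$ for small $r$.

Suppose that $(ii)$ fails for every $r$. Then there are nonzero $h_j\in H^+$ with $u_0+h_j\in X_1$, $\|h_j\|_\infty\to0$ and $\F_1(u_0+h_j)\le c$. Let
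$$\mathcal E(t,w)=\ell(u_0'+w)-\ell(u_0')-\ell'(u_0')\cdot w\ \ge\ \tfrac12|w|^2 .$$
As $u_0$ solves the LFE,
\begin{equation}\label{excess}
0\ge\F_1(u_0+h_j)-c=\int_0^T\mathcal E(t,h_j')\,dt+\Big[\phi_1(u_0+h_j)-\phi_1(u_0)-\int_0^Tf_{u_0}\cdot h_j\,dt\Big].
\end{equation}
The bracket tends to $0$ by $(P_2)$, so $\varepsilon_j=\|h_j\|_H\to0$. Hence the bracket equals $\frac12q(h_j)+o(\varepsilon_j^2)$. Along a subsequence, $g_j=h_j/\varepsilon_j$ converges to some $g\in H^+$, weakly in $H$ and uniformly.

The complement of $S_j=\{t\in[0,T]:|h_j'(t)|\le\sqrt{\varepsilon_j}\}$ has measure at most $\varepsilon_j$. Therefore $\mathbf 1_{S_j}g_j'\to g'$ weakly in $L^2$. On $S_j$ we have $\mathcal E(t,h_j')\ge(\frac12-o(1))Ah_j'\cdot h_j'$, uniformly in $t$. Dividing \eqref{excess} by $\varepsilon_j^2$ and using weak lower semicontinuity, we get $Q(g)\le0$. So $g=0$. But then $q(g_j)\to0$ and $\|g_j'\|_{L^2}\to1$, and \eqref{excess} together with $\mathcal E\ge\frac12|w|^2$ gives $0\ge\frac12$, a contradiction.
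\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Under $(a)$, the map \eqref{restr} is nonzero for every $p$. By $(N)$, Theorem \ref{Link} applies.

Under $(b)$, let $u_0$ be the strict local minimizer. There is $u_1\ne u_0$ with $\F_1(u_1)\le\F_1(u_0)$. By compactness and lower semicontinuity, the minimum of $\F_1$ on a small sphere centred at $u_0$ exceeds $\F_1(u_0)$. So Lemma \ref{Geom}$(ii)$ applies.

Under $(c)$, let $u_0$ be the given solution, use the notation of Lemma \ref{Local} and put $n=\dim H^-$. If $n=0$, we are in case $(b)$. Let $n\ge1$, and consider the disc $D=\{u_0+h:h\in H^-,\ \|h\|_\infty\le r/2\}$. Choose $\varepsilon>0$ such that $\F_1\le c-2\varepsilon$ on $\partial D$ and $\F_1\ge c+3\varepsilon$ on the compact set $\{\Pi(u-u_0)=0,\ \|u-u_0\|_\infty=r\}$. By Lemma \ref{Local}$(ii)$, the continuous map
$$\Phi(u)=\big(\Pi(u-u_0),\ \|u-u_0\|_\infty\big)\in H^-\times\RR\cong\RR^{n+1}$$
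sends the pair $(X_1^{c+2\varepsilon},X_1^{c-\varepsilon})$ into
$$\Big(\RR^{n+1}\setminus\{(0,r)\},\ \RR^{n+1}\setminus\big(\{0\}\times(-\infty,r]\big)\Big).$$
On $(D,\partial D)$ the map $\Phi$ is homotopic, as a map into this pair, to $u_0+h\mapsto(h,0)$. The latter disc crosses the removed ray once and transversally, so it induces an isomorphism in $n$-th cohomology. Since $(D,\partial D)\subset(X_1^{c+\varepsilon},X_1^{c-2\varepsilon})$, for every $p$ there is a class $\alpha\in H^n(X_1^{c+2\varepsilon},X_1^{c-\varepsilon};\Fp)$ whose restriction to $(X_1^{c+\varepsilon},X_1^{c-2\varepsilon})$ is nonzero.

We claim that \eqref{restr} is nonzero for $[a,b]=[c+\varepsilon,c+2\varepsilon]$ or for $[a,b]=[c-2\varepsilon,c-\varepsilon]$. If the first map vanishes, then by exactness the restriction of $\alpha$ to $(X_1^{c+\varepsilon},X_1^{c-\varepsilon})$ is the coboundary of some $\beta\in\widetilde H^{n-1}(X_1^{c-\varepsilon})$. The restriction of $\beta$ to $X_1^{c-2\varepsilon}$ is then nonzero, which proves the claim. The two intervals do not depend on $p$, so Theorem \ref{Link}, applied to both, gives $(SH)$.
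\end{proof}

\subsection{The Corollaries}

\begin{lemma}\label{Sard}
If $V,W\in C^7$ satisfy $\Al$ or $\Ar$, then $(N)$ holds.
\end{lemma}

\begin{proof}
The LFE is the Hamiltonian system of $\sqrt{1+|\eta-W(t,x)|^2}-1+V(t,x)$. Its solutions are global, because $|x'|<1$, and its time-$T$ map $(x_0,\eta_0)\mapsto(x_1,\eta_1)$ is $C^6$. The action $\mathcal S(x_0,\eta_0)$ of the trajectory on $[0,T]$ satisfies $d\mathcal S=\eta_1\cdot dx_1-\eta_0\cdot dx_0$. So the $C^6$-function $\mathcal S-\eta_0\cdot(x_1-x_0)$ on $\RR^6$ has differential
$$(\eta_1-\eta_0)\cdot dx_1-(x_1-x_0)\cdot d\eta_0 .$$
Every critical value of $\F_1$ is thus a critical value of this function, and by Sard's theorem these values form a null set. By Lemma \ref{PS} below, the nonzero critical values of $\F_1$ form a closed subset of $\RR\setminus\{0\}$. This gives $(N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{OneInf}]
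The first assertion follows from Theorem \ref{Conf}. Assume $\Al$ or $\Ar$, and suppose that there are finitely many periodic solutions. For each $k$ we may use Theorem \ref{Main} with $kT$ in place of $T$. Condition $(N)$ holds and $(SH)$ fails, so none of $(a)$, $(b)$, $(c)$ holds for $\F_k$.

We show that $\F_k$ attains its infimum. Under $\Ar$ this follows from Lemma \ref{Proj}. Under $\Al$, $\phi_k\to0$ at infinity, so $\inf\F_k\le0$ and the sublevel sets at negative levels are compact. It remains to exclude $\inf\F_k=0$. In that case choose $\xi\in\RR^3$ which is not the mean value of any of the finitely many minimizers. Then $\min_{\bar u=\xi}\F_k>0$, while $\F_k$ tends to $0$ on large constants. By Lemma \ref{Geom}$(i)$ condition $(a)$ holds, a contradiction.

The minimizers of $\F_k$ are finitely many, hence strict. Since $(b)$ fails, there is only one. It is therefore invariant under the shift by $T$, and so it coincides with the minimizer $u_*$ of $\F_1$. Since $(c)$ fails, every other $kT$-periodic solution is degenerate.
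\end{proof}

\begin{proof}[Proof of Corollary \ref{Double}]
$(i)$ We have $\F_1(u)\ge-\int_0^T(V+|W|)(t,u)\,dt$, and $\F_1(\xi)=-\int_0^TV(t,\xi)\,dt$ on constants. By $(P_1)$, loops with $\bar u=0$ lie in $\{|x|\le T/4\}$, and loops with $\|u\|_\infty=R$ lie in $\{R-T/2\le|x|\le R\}$. Hence $(\mathcal A_0^3)$ implies Lemma \ref{Geom}$(i)$ with $\xi=0$, and $(\mathcal A_0^2)$ implies Lemma \ref{Geom}$(ii)$ with $u_0=0$, $u_1=\xi_0$ and $r=R$. Now apply Theorem \ref{Main}.

$(ii)$ Fix $k$. In the first case, $\F_k(u)\le kT-\int_0^{kT}(V-|W|)(t,u)\,dt$. In the second case, $\F_k(u)+k\int_0^TV(t,\bar u)\,dt$ is bounded on $X_k$ by $(P_1)$. In both cases $\Ac$ holds, and Theorem \ref{Conf} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Source}]
The potentials are smooth, and they and their derivatives are $O(1/|x|)$. The time average $\bar V$ of $V$ is the Coulomb potential of the time average of $\varrho$. So $\bar V(x)=-Z/|x|+O(|x|^{-2})$ with $Z>0$. The function $g(t,x)=\int_0^t(V(s,x)-\bar V(x))\,ds$ is $T$-periodic. Replacing $(V,W)$ by $(\bar V,\widehat W)$, with $\widehat W=W+\nabla_xg$, changes neither the fields nor the actions of closed loops. The new potentials satisfy $\Al$, and $(N)$ holds by Lemma \ref{Sard}. Since $\ell(v)\ge|v|^2/2$,
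$$\ell(v)+\widehat W\cdot v-\bar V\ \ge\ -\tfrac12|\widehat W|^2-\bar V=\frac{Z}{|x|}+O(|x|^{-2}).$$
Hence $\min_{\bar u=\xi}\F_1>0$ if $|\xi|$ is large. As $\F_1$ tends to $0$ on large constants, Lemma \ref{Geom}$(i)$ and Theorem \ref{Main} apply.
\end{proof}

\section{Examples}\label{SecEx}

\begin{example}[From two solutions to $(SH)$]
The first example of \cite{BC} is
$$V=-\lambda(|x|^2-T^2)^2-\cos(2\pi t/T)\,e\cdot x,\qquad W=\tfrac12B_0\times x,$$
where $e,B_0\in\RR^3$ are constant and $\lambda>0$ is large. It is shown there that $(\mathcal A_0^3)$ holds and that there are two $T$-periodic solutions. Here $B=B_0$ and $x\cdot E\sim4\lambda|x|^4$, so $\Ar$ holds. By Lemma \ref{Sard} and Corollary \ref{Double}, so does $(SH)$.
\end{example}

\begin{example}[The linear rate is optimal]
Let $W=0$ and $V=U(x_1)-x_2^2-x_3^2$, with $U(x)=x^2/2-x^4/4$. Then $(SH)$ holds, but the nonconstant $pT$-periodic solutions have fewer than $pT/2\pi$ distinct actions.
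\end{example}

\begin{proof}
The field is smooth and repelling. The constants $(\pm1,0,0)$ are the two minimizers of $\F_1$, so Theorem \ref{Main}$(b)$ gives $(SH)$.

Let $u$ be a periodic solution and $\gamma=(1-|u'|^2)^{-1/2}$. Then
$$\big(\gamma(u_2u_2'+u_3u_3')\big)'=\gamma(u_2'^2+u_3'^2)+2u_2^2+2u_3^2,$$
so $u_2=u_3=0$. If $u$ is not constant, $u_1$ oscillates in the well of $U$ with some amplitude $\theta\in(0,1)$. Conservation of $\gamma+U(u_1)$ shows that its least period is
$$
\tau(\theta)=4\int_0^1\frac{1+\theta^2w}{\sqrt{w(2+\theta^2w)}}\,ds,\qquad w=\tfrac14(1-s^2)\big(2-\theta^2(1+s^2)\big).
$$
The integrand increases with $\theta$ for fixed $w$ and decreases with $w$ for fixed $\theta$, and $w$ decreases with $\theta$. So $\tau$ is strictly increasing, with $\tau(0^+)=2\pi$. A $pT$-periodic oscillation has $\tau(\theta)=pT/j$ for an integer $1\le j<pT/2\pi$. This integer determines $\theta$, and hence the action.
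\end{proof}

\begin{example}[Finitely many periodic solutions]
Let $W=0$ and let $E$ be a static gradient field with $x\cdot E\ge0$. Along solutions $(\gamma\,u\cdot u')'=\gamma|u'|^2+u\cdot E$, so every periodic solution is an equilibrium. For $E=x$ there is exactly one. For $E=(x_1(x_1-1)^2,x_2,x_3)$ there are exactly two, and $(1,0,0)$ is degenerate. Both fields are repelling. Thus the finite alternative in Corollary \ref{OneInf} occurs, and nondegeneracy cannot be dropped from Theorem \ref{Main}$(c)$.
\end{example}

\section{Equivariant deformations for the Poincar\'e action}\label{SecDef}

We need deformations that commute with the shift by $T$ and are continuous for the uniform distance. We obtain them from one step of a proximal descent, in the spirit of \cite{EL,Szu}. In this section we fix $k\ge1$ and one of the conditions $\Al$, $\Ar$, $\Ac$. We drop the index $k$ from $\F_k$, $\psi_k$ and $\phi_k$, and all integrals are over $[0,kT]$.

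For $u,v\in X_k$ let
$$
I(u,v)=\psi(v)-\psi(u)+\int f_u\cdot(v-u)+\tfrac12\|v-u\|_{L^2}^2 .
$$
The function $I(u,\cdot)$ is strictly convex, lower semicontinuous and coercive. So it has a unique minimizer $Pu\in X_k$. We put $\G(u)=-I(u,Pu)\ge0$.

The map $P$ commutes with the shift by $T$. Since $I(u,Pu)\le0$ and $Pu-u$ is $2$-Lipschitz, $\|Pu-u\|_\infty$ is bounded in terms of $\|f_u\|_\infty$. Moreover $P$ is continuous: if $u_n\to u$, then by $(P_2)$ every limit point of the bounded sequence $Pu_n$ minimizes $I(u,\cdot)$. Finally, $\G(u)=0$ if and only if $u$ is critical. Indeed, \eqref{crit} gives $I(u,\cdot)\ge0$. Conversely, if $I(u,u+s(v-u))\ge0$ for all $s\in(0,1]$, we obtain \eqref{crit} by convexity, dividing by $s$ and letting $s\to0$.

Fix a level $c$, with $c\neq0$ in the case $\Al$, and let $\K_c$ be the set of critical points at that level. Define $\Omega\subset X_k$ as follows:
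\begin{itemize}
\item under $\Al$, $\Omega=X_k$;
\item under $\Ar$, $\Omega=K_{k,\rho}$ with $\rho=R_0$;
\item under $\Ac$, $\Omega=K_{k,\rho}$ with $\rho$ so large that $\F<c-1$ outside $\Omega$.
\end{itemize}
In all cases $\K_c\subset\Omega$; under $\Ar$ this is Lemma \ref{Proj}$(ii)$.

\begin{lemma}\label{PS}
Every sequence $u_n\in\Omega$ with $\F(u_n)\to c$ and $\G(u_n)\to0$ has a subsequence converging to a point of $\K_c$. In particular $\K_c$ is compact.
\end{lemma}

\begin{proof}
We first show that the sequence is bounded. Only the case $\Al$ needs an argument. Suppose that $|\bar u_n|\to\infty$ along a subsequence. Then $\phi(u_n)\to0$ and $f_{u_n}\to0$ uniformly, so $\psi(u_n)\to c$ and $c>0$. For $v_n=u_n+s(\bar u_n-u_n)$ we have $\psi(v_n)\le(1-s)\psi(u_n)$. Hence
$$\G(u_n)\ge-I(u_n,v_n)\ge sc-s^2(kT)^3/32-o(1).$$
For small $s>0$ this contradicts $\G(u_n)\to0$.

So we may assume that $u_n\to u$. For each $v\in X_k$, the inequality $I(u_n,v)\ge-\G(u_n)$ and $(P_2)$ give
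$$\limsup\psi(u_n)\le\psi(v)+\int f_u\cdot(v-u)+\tfrac12\|v-u\|^2_{L^2}.$$
With $v=u$ and lower semicontinuity we get $\psi(u_n)\to\psi(u)$. Thus $\F(u)=c$, and the same inequality shows that $\G(u)=0$.
\end{proof}

\begin{theorem}\label{Def}
Let $U$ be a neighbourhood of $\K_c$ in $X_k$ and let $\sigma>0$. There are $\varepsilon\in(0,\sigma)$ and a homotopy $h_s:X_k\to X_k$, $s\in[0,1]$, commuting with the shift by $T$, such that $h_0=\mathrm{id}$ and
$$
\F(h_su)\le\F(u)+\sigma\quad\text{for all }s\text{ and }u,\qquad h_1(X_k^{c+\varepsilon})\subset X_k^{c-\varepsilon}\cup U .
$$
\end{theorem}

\begin{proof}
{\sc Step} 1: \emph{One step of descent.} Put $\chi=1$ under $\Al$, and $\chi(u)=\min\{1,(\rho+1-\|u\|_\infty)_+\}$ in the other two cases. For $s\in[0,1]$ let
$$\eta_s(u)=u+s\chi(u)(Pu-u)\in X_k .$$
On $\{\chi>0\}$ the forces $f_u$ are uniformly bounded, so $\|Pu-u\|_\infty\le D$ there for some $D$. The fields $E$ and $B$ are bounded and uniformly continuous on a region containing all the segments from $u$ to $Pu$ with $\chi(u)>0$. Under $\Al$ this region is the whole space, and otherwise it is a ball.

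By $(P_3)$ there is therefore a nondecreasing function $\omega$, with $\omega(0^+)=0$, such that
$$\phi(u+\theta(Pu-u))\le\phi(u)+\theta\int f_u\cdot(Pu-u)+\theta\omega(\theta)$$
whenever $\chi(u)>0$ and $\theta\in[0,1]$. Adding the convexity inequality for $\psi$, we obtain for all $u\in X_k$
\begin{equation}\label{descent}
\F(\eta_su)\le\F(u)-s\chi(u)\G(u)+s\omega(s),\qquad\|\eta_su-u\|_\infty\le sD .
\end{equation}

{\sc Step} 2: \emph{Choice of the constants.} Choose $r>0$ such that $U$ contains the $2r$-neighbourhood of $\K_c$. By Lemma \ref{PS} there is $\delta\in(0,1)$ such that
$$u\in\Omega,\quad|\F(u)-c|\le\delta,\quad\dist(u,\K_c)\ge r\qquad\Longrightarrow\qquad\G(u)\ge\delta .$$
Fix $s_0\in(0,1]$ with $s_0<\sigma$, $s_0D\le r$ and $\omega(s_0)\le\min\{\delta/2,\sigma\}$. Put $\varepsilon=s_0\delta/4$.

{\sc Step} 3: \emph{Conclusion.} Let $\F(u)\le c+\varepsilon$, and under $\Ar$ suppose also that $u\in\Omega$. If $\F(u)<c-\delta$, then \eqref{descent} gives $\F(\eta_{s_0}u)\le c-\delta/2\le c-\varepsilon$. Otherwise $u\in\Omega$, $\chi(u)=1$ and $|\F(u)-c|\le\delta$. Then either $\dist(u,\K_c)<r$ and $\eta_{s_0}u\in U$, or
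$$\F(\eta_{s_0}u)\le c+\varepsilon-s_0\delta/2=c-\varepsilon .$$
Under $\Al$ and $\Ac$ we take $h_s=\eta_{ss_0}$. Under $\Ar$ we first apply the homotopy $\Pi^{R_0}_s$, which does not increase $\F$ and ends in $\Omega$, and then $\eta_{ss_0}$.
\end{proof}

\section{Proof of the linking theorem for subharmonics}\label{SecLink}

\subsection{The index}

Let $p$ be an odd prime. The group $G=\mathbb Z/p$ acts on $X_p$ through the shift by $T$. Its fixed set is $X_1$, and it acts freely elsewhere. For an invariant set $Z$ we write $Z^G=Z\cap X_1$.

We use Alexander--Spanier cohomology $H^*$ with coefficients in $\Fp$, and the associated Borel cohomology $H^*_G$. For metrizable spaces and closed pairs these theories are homotopy invariant, have exact sequences of pairs, Gysin and Wang sequences, and have relative cup products for arbitrary closed subsets. They are also \emph{taut}: the cohomology of a closed invariant set is the direct limit of that of its closed invariant neighbourhoods. See \cite[Chapter 6]{Spa} and \cite{Bre}. In each degree, $H_G^*$ can be computed with a sphere of large odd dimension in place of $EG$.

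Let $z\in H^2_G(\mathrm{pt})$ be the Euler class of the standard action of $G$ on $S^1$. If $G$ acts trivially on a pair, its Borel cohomology is $H^*\otimes H^*_G(\mathrm{pt})$. In that case multiplication by $z$ is injective, and no nonzero element of $H^*\otimes1$ is a multiple of $z$.

Fix $b\in\RR$ and a homogeneous class $y\in H^*(X_1,X_1^b)$. Call $Z\subset X_p$ \emph{admissible} if it is closed and invariant and $Z^G\subset X_1^b$. For example, $X_p^t$ and $K_{p,R}^t$ are admissible for $t\le pb$. For admissible $Z$, let $y_Z$ be the restriction of $y$ to $(X_1,Z^G)$, and define
$$
\ind Z=\min\big\{j\ge0:\ z^jy_Z\text{ lies in the image of }H_G^*(X_p,Z)\to H_G^*(X_1,Z^G)\big\},
$$
with $\min\varnothing=\infty$.

\begin{lemma}\label{Index}
Let $Z$, $Z'$ and $Z''$ be admissible.
\begin{description}
\item[$(I_1)$] Let $h_s$ be an equivariant homotopy of $X_p$ with $h_0=\mathrm{id}$, $h_1(Z)\subset Z'$ and $h_s(Z^G)\subset X_1^b$ for all $s$. Then $\ind Z\le\ind Z'$. In particular, $\ind$ is monotone under inclusion.
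\item[$(I_2)$] If $N$ is closed and invariant and $z^\nu=0$ in $H_G^*(N)$, then $\ind(Z\cup N)\le\ind Z+\nu$.
\item[$(I_3)$] If $Z$ is compact and $Z^G\ne\varnothing$, then $\ind Z<\infty$.
\item[$(I_4)$] Suppose that $\varnothing\ne Z\subset Z'\subset Z''$, that both inclusions are homotopic to constant maps, not necessarily equivariantly, and that $y_Z\neq0$. Then $\ind Z''\ge\ind Z+1$.
\end{description}
\end{lemma}

\begin{proof}
$(I_1)$ If $\alpha\in H_G^*(X_p,Z')$ restricts to $z^jy_{Z'}$, then $h_1^*\alpha$ restricts to $z^jh_1^*y_{Z'}$. This equals $z^jy_Z$ by homotopy invariance.

$(I_2)$ The set $N$ has no fixed points, since $z^\nu\ne0$ on a fixed point. By exactness, $z^\nu\in H_G^*(X_p)$ lifts to some $\beta\in H_G^*(X_p,N)$. If $\alpha\in H^*_G(X_p,Z)$ restricts to $z^jy_Z$, then $\alpha\smile\beta\in H_G^*(X_p,Z\cup N)$ restricts to $z^{j+\nu}y_Z$.

$(I_3)$ Since $X_1$ is convex, $y_Z$ is the coboundary of a class $y'\in H^*(Z^G)$. By tautness, $y'\otimes1$ extends to a closed invariant neighbourhood $Z_0$ of $Z^G$ in $Z$. The coboundary of this extension shows that $\ind Z_0=0$. The closure $N$ of $Z\setminus Z_0$ is a compact free $G$-space. It maps equivariantly to a finite-dimensional sphere with a free action, so $z$ is nilpotent on $N$. Now apply $(I_2)$.

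$(I_4)$ As $X_p$ is convex, $H^*(X_p,Z)\cong\widetilde H^{*-1}(Z)$, and likewise for $Z'$ and $Z''$. So both restrictions
\begin{equation}\label{zero}
H^*(X_p,Z'')\to H^*(X_p,Z')\to H^*(X_p,Z)
\end{equation}
vanish. Let $\mathcal M(Z)$ denote the pair $(X_p,Z)\times_GS^1$. It is homotopy equivalent to the circle bundle with Euler class $z$ over the Borel construction of $(X_p,Z)$. It is also a bundle over the circle $S^1/G$ with fibre $(X_p,Z)$. The Gysin and Wang sequences
$$
H_G^{m-2}(X_p,Z)\xrightarrow{\ z\ }H_G^m(X_p,Z)\to H^m(\mathcal M(Z)),\qquad
H^{m-1}(X_p,Z)\to H^m(\mathcal M(Z))\to H^m(X_p,Z)
$$
are exact and natural in $Z$.

We may assume that $j=\ind Z''$ is finite. Let $\alpha\in H^m_G(X_p,Z'')$ restrict to $z^jy_{Z''}$. Since the first map in \eqref{zero} vanishes, the image of $\alpha$ in $H^m(\mathcal M(Z'))$ is zero on the fibre. So it comes from $H^{m-1}(X_p,Z')$. Since the second map vanishes too, the image of $\alpha$ in $H^m(\mathcal M(Z))$ is zero. By the Gysin sequence, the restriction of $\alpha$ to $(X_p,Z)$ equals $z\beta$ for some $\beta$. On the fixed sets this reads
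$$z\,\beta|_{(X_1,Z^G)}=z^jy_Z .$$
As $y_Z\neq0$, we must have $j\ge1$. Cancelling $z$, we see that $\beta$ restricts to $z^{j-1}y_Z$. Hence $\ind Z\le j-1$.
\end{proof}

The next two lemmas bound the growth of the index from below and from above.

\begin{lemma}\label{Lower}
Let $a_0<a_1\le b$ and $pT\ge4R$. Suppose that $K_{1,R}^{a_0}\ne\varnothing$ and that $y$ has nonzero restriction to $(X_1,K_{1,R}^{a_0})$. Then
$$
\ind X_p^{pa_1}\ \ge\ \ind K_{p,R}^{pa_0}+\Big\lfloor\frac{p(a_1-a_0)}{2C_R}\Big\rfloor .
$$
\end{lemma}

\begin{proof}
If $pa_0\le t\le pa_1-2C_R$, then $(I_4)$ applies to $K^t_{p,R}\subset K_{p,R}^{t+C_R}\subset K_{p,R}^{t+2C_R}$, by Lemma \ref{Sweep}. Iterate, starting from $t=pa_0$, and use $K_{p,R}^{pa_1}\subset X_p^{pa_1}$.
\end{proof}

\begin{lemma}\label{Upper}
Assume one of $\Al$, $\Ar$, $\Ac$. Let $t_0<t_1<pb$ be such that $[t_0/p,t_1/p]$ contains no critical value of $\F_1$ and, under $\Al$, does not contain $0$. Suppose that $E$ and $B$ are locally Lipschitz, or that $\F_p$ has finitely many critical points with action in $[t_0,t_1]$. If $\F_p$ has $n<\infty$ critical values in $[t_0,t_1]$, then
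$$\ind X_p^{t_1}\le\ind X_p^{t_0}+4n .$$
\end{lemma}

\begin{proof}
Let $c\in[t_0,t_1]$. The set $\K_c$ is compact by Lemma \ref{PS}. It contains no $T$-periodic solution, so $G$ acts freely on it.

We claim that $\dim\K_c\le6$. This is clear if $\K_c$ is finite, so let the fields be locally Lipschitz. The momenta $m_u=u'/\sqrt{1-|u'|^2}$, for $u\in\K_c$, have uniformly bounded derivatives. Since $\int_0^{pT}u'=0$, there is $t$ with $m_u(t)\cdot m_u(0)\le0$. Then $|m_u(0)|\le|m_u(t)-m_u(0)|$, so the momenta are uniformly bounded. By the Ascoli--Arzel\`a theorem, the map $u\mapsto(u(0),m_u(0))\in\RR^6$ is continuous on $\K_c$. It is injective by uniqueness for the Cauchy problem. This proves the claim.

It follows that $H^8_G(\K_c)=H^8(\K_c/G)=0$. By tautness, $z^4=0$ on some closed invariant neighbourhood $U$ of $\K_c$. If $\K_c$ is empty we take $U=\varnothing$. Apply Theorem \ref{Def} with $\sigma=(pb-c)/2$. The resulting homotopy keeps $X_p^{c+\varepsilon}\cap X_1$ inside $X_1^b$. So $(I_1)$ and $(I_2)$ give
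$$
\ind X_p^{c+\varepsilon}\le\ind\big(X_p^{c-\varepsilon}\cup U\big)\le\ind X_p^{c-\varepsilon}+\begin{cases}4&\text{if }\K_c\ne\varnothing,\\ 0&\text{if }\K_c=\varnothing.\end{cases}
$$
Thus the nondecreasing function $t\mapsto\ind X_p^t$ is locally constant away from the critical values, and it increases by at most $4$ across each of them.
\end{proof}

In the two proofs below, all critical points in the relevant window are subharmonics of order $p$. If they are infinite in number and the fields are not locally Lipschitz, there is nothing to prove. The same is true if there are infinitely many critical values in the window. So we may assume that Lemma \ref{Upper} applies, and it suffices to bound the number $n$ of critical values from below.

\subsection{Localized and repelling fields}

\begin{proof}[Proof of Theorem \ref{Link}]
If \eqref{restr} is nonzero, so is the corresponding map for any subinterval of $[a,b]$. Shrinking the interval, independently of $p$, we may therefore assume that $[a,b]$ contains neither $0$ nor a critical value of $\F_1$. Put $\varepsilon=(b-a)/3$. By Lemma \ref{Proj} there is $R$ such that
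$$\F_k(\Pi_s^Ru)\le\F_k(u)+\varepsilon k\qquad\text{for all }k,\ s\text{ and }u\in X_k .$$

Let $p\ge\max\{3,4R/T\}$ be a prime for which \eqref{restr} is nonzero. Since $X_1$ is convex, there is a homogeneous class $y\in H^*(X_1,X_1^b)$ whose restriction to $(X_1,X_1^a)$ is nonzero. The homotopy $\Pi^R_s$ moves $X_1^a$ into $K_{1,R}^{a+\varepsilon}$ within $X_1^b$. Hence $K_{1,R}^{a+\varepsilon}$ is nonempty, and $y$ has nonzero restriction to $(X_1,K_{1,R}^{a+\varepsilon})$. By $(I_1)$ and $(I_3)$,
$$\ind X_p^{pa}\le\ind K_{p,R}^{p(a+\varepsilon)}<\infty .$$
Let $n$ be the number of critical values of $\F_p$ in $[pa,p(a+2\varepsilon)]$. Lemmas \ref{Lower} and \ref{Upper} give
$$
\ind X_p^{pa}+\Big\lfloor\frac{p\varepsilon}{2C_R}\Big\rfloor\ \le\ \ind X_p^{p(a+2\varepsilon)}\ \le\ \ind X_p^{pa}+4n .
$$
Therefore $n\ge\frac14\lfloor p\varepsilon/2C_R\rfloor$. Neither $\varepsilon$ nor $C_R$ depends on $p$, so the theorem holds with $\kappa=\varepsilon/(16C_R)$.
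\end{proof}

\subsection{Confining fields}

\begin{proof}[Proof of Theorem \ref{Conf}]
Choose $b$ smaller than all critical values of $\F_1$ and smaller than $\min_{\bar u=0}\F_1$. The mean value $\mu(u)=\bar u$ then defines a map of pairs $(X_1,X_1^b)\to(\RR^3,\RR^3\setminus\{0\})$. By $\Ac$ there is $R$ such that $\F_1(\xi)\le b-2$ for all constants $\xi$ with $|\xi|=R$.

Let $p\ge\max\{3,4R/T\}$ be prime, let $\iota$ generate $H^3(\RR^3,\RR^3\setminus\{0\})$, and put $y=\mu^*\iota$. The class $y$ is nonzero on the ball of constants $\{|\xi|\le R\}$ relative to its boundary. So it is nonzero on $(X_1,K_{1,R}^{b-2})$, and Lemma \ref{Lower} gives
$$\ind X_p^{p(b-1)}\ge\Big\lfloor\frac p{2C_R}\Big\rfloor .$$

Now choose $t_0<p(b-1)$ smaller than the minimum of $\F_p$ on the compact set $\{u\in X_p:\bar u=0\}$. The mean value is a $G$-invariant map $(X_p,X_p^{t_0})\to(\RR^3,\RR^3\setminus\{0\})$. Pulling back $\iota$ by it, we obtain an equivariant class that restricts to $y$. Thus $\ind X_p^{t_0}=0$. By Lemma \ref{Upper}, $\F_p$ has at least $\frac14\lfloor p/2C_R\rfloor$ critical values in $[t_0,p(b-1)]$. By the choice of $b$, they are all actions of subharmonics of order $p$. This proves $(SH)$.
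\end{proof}

\end{document}
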